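\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Positive links and the signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-split positive link with first Betti number $b_1\ge 2$ has signature at most $-(b_1+6)/4$. Hence the slope $1/4$, which Greene and Liechti obtained for positive braids, is valid for all positive links. It follows that the topological four-genus of a positive knot exceeds a quarter of its Seifert genus.
\end{abstract}
\maketitle

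\section{Introduction}

An oriented link is positive if it has a diagram all of whose crossings are positive. Closures of positive braids are examples, and so are special alternating links, up to mirroring.

The signature $\sigma$ of a nontrivial non-split positive link is negative. This was proved by Rudolph \cite{Rud} for braids, and by Traczyk \cite{Tra} and Przytycki \cite{Prz} in general. On the other hand, $|\sigma(L)|$ is at most $b_1(L)$, the least first Betti number of a Seifert surface of $L$. One would like to know how small the ratio $-\sigma/b_1$ can be. For knots, this asks how much of the genus is visible to the signature, and therefore to topological concordance.

Stoimenow \cite{Sto} showed that $-\sigma$ tends to infinity with $b_1$ for positive braids. Feller \cite{Fel1} found the first linear bound for them and later raised its slope to $1/8$ \cite{Fel2}. Greene and Liechti \cite{GrL} then reached the slope $1/4$.

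Less is known for arbitrary positive links, whose diagrams are not organized into columns. Baader, Dehornoy and Liechti \cite{BDL} proved a linear bound with slope $1/24$, and Ito \cite{Ito} improved it to $1/12$. As far as we know, this is the best slope in the literature, and it has been open whether the bound of Greene and Liechti holds beyond braids.

In this paper, we prove that it does.

\begin{thm}\label{theoremA}
Let $L$ be a non-split positive link with $b_1(L)\ge 2$. Then
\[
-\sigma(L)\ \ge\ \frac{b_1(L)+6}{4}.
\]
\end{thm}

Equality holds for the trefoil. The hypothesis on $b_1$ cannot be dropped, as the Hopf link shows. Theorem \ref{theoremA} has the following consequences.

\begin{cor}\label{theoremB}
\leavevmode
\begin{enumerate}
\item A nontrivial positive knot $K$ satisfies $g_4^{\mathrm{top}}(K)\ge (g(K)+3)/4$.
\item If a non-split link $L$ with $b_1(L)\ge2$ has a diagram with $n$ negative crossings, then $-\sigma(L)\ge (b_1(L)+6)/4-2n$.
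\end{enumerate}
\end{cor}

\begin{rem}
For positive knots, Theorem \ref{theoremA} reads $g\le 2|\sigma|-3$. In particular, a positive knot of signature $-2$ has genus one, which is a result of Przytycki and Taniyama \cite{PT}.
\end{rem}

We close the introduction with an outline of the proof. As in \cite{BDL,GrL}, we use the Gordon--Litherland formula and look for large sets of faces on which the Goeritz forms are non-positive. Let $k(f)$ be the number of corners of a face $f$ that lie to the left or to the right of a crossing. The average of $k$ is just below $2$. We construct four such sets and try to put each face $f$ into $3-k(f)$ of them. The regions between Seifert circles, sorted by winding number modulo $4$, take over the role that alternate columns play for braids.

The difficulty is that the faces of a region now form an arbitrary Eulerian plane graph instead of a cycle. We replace this graph by a spanning forest and charge each lost edge to a Seifert circle. The faces with $k=1$ are then handled by a packing argument in the forest, after the diagram has been put into a normal form by braid relations.

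\section{Preliminaries}

In this section, we set up notation for positive diagrams and recall how their Goeritz forms determine the signature. Throughout, $D\subset S^2$ is a connected positive diagram with $c\ge1$ crossings and $s$ Seifert circles. We write $b(D)=c-s+1$, which is the first Betti number of the surface given by Seifert's algorithm. We write $\sigma(D)$ and $\eta(D)$ for the signature and the nullity of the symmetrized Seifert form of the link.

\subsection{Faces and regions}

Turn a crossing so that both strands point upward. It then has a top corner, a bottom corner and two \emph{side corners}. For a face $f$, let $k(f)$ be the number of its side corners and $d(f)$ the number of its other corners. The faces at the two side corners of a crossing are \emph{partners}. There are $c+2$ faces and $2c$ side corners, so
\begin{equation}\label{euler}
\sum_f\,(3-k(f))=c+6.
\end{equation}

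The Seifert circles cut $S^2$ into $s+1$ \emph{regions}. We regard each face as lying in a region. Each crossing lies in the region of its top and bottom faces, and joins two different circles. If the region $R$ is bounded by $n_R$ circles, then
\begin{equation}\label{circles}
\sum_R\,(n_R-1)=s-1.
\end{equation}
The \emph{index} is the integer function on regions which increases by one when a circle is crossed from right to left, and whose minimum is $0$. Faces and crossings inherit the index of their region. The indices of partners differ by $2$.

A region without crossings is a single face bounded by one circle. We call this face and this circle \emph{empty}. An empty circle that meets exactly two crossings is a \emph{clasp}.

For a region $R$ with crossings, let $\Gamma_R$ be the directed graph whose vertices are the faces in $R$, with an edge from the bottom face to the top face of each crossing in $R$. It is dual to the plane graph formed by the circles and crossings of $R$. Thus $\Gamma_R$ is a connected plane graph with $n_R$ complementary discs, one for each circle. Top and bottom corners alternate around a face $f$, so $f$ has $d(f)/2$ incoming and $d(f)/2$ outgoing edges. In particular, $\Gamma_R$ is strongly connected. The words \emph{edge}, \emph{neighbor} and \emph{adjacent} will always refer to these graphs.

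The crossings of $R$ cut the circles bounding $R$ into \emph{arcs}. Around a face in $R$, arcs and edges alternate. The side corners of the face lie on its arcs and come from crossings attached on the other side. An arc is \emph{free} if it contains no side corner. We will use the following observation repeatedly.

\begin{itemize}
\item[$(*)$] If the arc between two consecutive crossings on a circle $C$ is free, then the side corners which these crossings have across $C$ lie in the same face.
\end{itemize}

If $D$ has no nugatory crossing, then no $\Gamma_R$ has a loop, and each side of each circle meets either no crossing or at least two.

A non-empty face is \emph{light} if $k\le1$. A non-empty face with $k=1$ has a unique partner. It is a \emph{triangle} if $d=2$, and a \emph{hub} if $d\ge4$. A triangle \emph{points down} if its partner has smaller index, and \emph{points up} otherwise.

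\subsection{The Goeritz form}

For a real function $x$ on the set of faces, put
\[
Q(x)=\sum_{v}\Big[(x_{\mathrm{left}(v)}-x_{\mathrm{right}(v)})^2-(x_{\mathrm{top}(v)}-x_{\mathrm{bottom}(v)})^2\Big],
\]
where $v$ runs over the crossings. The parity of the index is a checkerboard coloring, and $Q=Q_0\oplus Q_1$ is the sum of the two unreduced Goeritz forms. Let $p_\varepsilon$ be the number of crossings whose side faces have parity $\varepsilon$. For a positive diagram, the theorem of Gordon and Litherland \cite{GoL} states that
\begin{equation}\label{GL}
\sign Q_\varepsilon=\sigma(D)+p_\varepsilon,\qquad \dim\ker Q_\varepsilon=\eta(D)+1\qquad(\varepsilon=0,1).
\end{equation}
Our convention gives the positive trefoil signature $-2$. Adding the two cases, we see that $Q$ has exactly $-\sigma(D)-\eta(D)$ negative eigenvalues. We also recall that changing a positive crossing to a negative one raises $\sigma$ by $0$, $1$ or $2$.

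\begin{defn}
Let $U$ be a set of non-empty faces. An edge at $f\in U$ \emph{leaves} $U$ if its other end is not in $U$. Let $k_U(f)$ be the number of side corners of $f$ whose opposite corner lies in a face of $U$. We call $U$ \emph{admissible} if at least $k(f)+k_U(f)$ edges at $f$ leave $U$, for every $f\in U$.
\end{defn}

\begin{lem}\label{admissible}
If $\eta(D)=0$ and $U$ is admissible, then $-\sigma(D)\ge|U|$ or $-\sigma(D)=b(D)$.
\end{lem}

\begin{proof}
Let $x$ be supported on $U$. Since $(y-z)^2\le2y^2+2z^2$, the positive terms of $Q(x)$ add up to at most $\sum_f(k(f)+k_U(f))x_f^2$. Each leaving edge at $f$ contributes $-x_f^2$, so $Q(x)\le0$.

The kernel of $Q$ consists of the functions that are constant on each parity class. If $U$ contains neither class, then $Q$ therefore has at least $|U|$ negative eigenvalues, and $-\sigma(D)\ge|U|$.

If $U$ contains all faces of parity $\varepsilon$, then no edge at these faces leaves $U$, so they all have $k=0$. Hence $p_\varepsilon=0$, and the faces of the other parity are $s$ empty faces. Then $-Q_\varepsilon$ is the Laplacian of a connected graph on $c+2-s$ vertices, and \eqref{GL} gives $-\sigma(D)=b(D)$.
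\end{proof}

\section{Main results}

We now prove Theorem \ref{theoremA} and Corollary \ref{theoremB}. Call $D$ a \emph{counterexample} if $b(D)\ge2$ and $-\sigma(D)<(b(D)+6)/4$. We first show that it is enough to consider diagrams of the following kind.

\begin{defn}
The diagram $D$ is \emph{normal} if $b(D)\ge 2$, $\eta(D)=0$, and the following conditions hold.
\begin{enumerate}
\item[(N1)] No crossing is nugatory.
\item[(N2)] The two crossings of any clasp join it to the same circle.
\item[(N3)] No triangle has an arc on a clasp.
\item[(N4)] Let $t$ be a triangle with two distinct light neighbors, and let $w$ be its partner. Then $k(w)\ge2$. If moreover $t$ points down, and the circle containing its free arc meets at least four crossings of the region of $t$, then $w$ is empty or $k(w)\ge3$.
\end{enumerate}
\end{defn}

\begin{lem}\label{normal}
If there is a counterexample, then there is a normal one.
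\end{lem}

\begin{proof}
Consider the counterexamples with the least $s$. Removing a nugatory crossing lowers $s$ and preserves $b$ and $\sigma$, so they all satisfy (N1). Suppose that a clasp is joined to two different circles. Change one of its crossings and cancel the pair. The three circles merge, so the result is a connected positive diagram with smaller $s$ and the same $b$, and $-\sigma$ has not increased. Hence they all satisfy (N2).

Next we remove the nullity. If $\eta(D)>0$, then some $\ker Q_\varepsilon$ contains a non-constant $x$. As $Q_\varepsilon(x)=0$ and the checkerboard graph is connected, $x$ takes different values at the side faces of some crossing $v$. Replace $v$ by two consecutive positive crossings between the same two circles. This adds $(x_{\mathrm{left}(v)}-x_{\mathrm{right}(v)})^2$ to $Q_\varepsilon$, which lowers its nullity by one and raises its signature by one. It also raises $p_\varepsilon$ by one. By \eqref{GL}, $\sigma$ is unchanged and $\eta$ drops, while $s$ is unchanged and $b$ grows. Repeating this, we reach a counterexample with the least $s$ and with $\eta=0$.

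Among such counterexamples with a fixed number of crossings, choose $D$ to minimize $\sum_fk(f)^2$, and then to minimize the sum of the indices of the crossings.

Let $t$ be a triangle. Its top and bottom crossings $e_1,e_2$ join circles $C$ and $C'$, where $C$ contains the free arc of $t$. Its side crossing $v$ joins $C'$ to a third circle $C''$. These three crossings form one side of a braid relation, and we \emph{flip} $t$ by replacing them with the other side. This preserves the link, the Seifert circles and $c$. If $C$ were a clasp, then the flip would create a nugatory crossing. This proves (N3).

Now let $t$ and $w$ be as in (N4). Let $\ell_i$ be the neighbor of $t$ across $e_i$. Let $g_0$ be the face across $C$ from $t$, and let $g_1,g_2$ be the top and bottom faces of $v$, numbered so that $g_i$ contains a side corner of $e_i$. These six faces $\ell_1,\ell_2,w,g_0,g_1,g_2$ are distinct. The flip raises $k$ by one at $\ell_1,\ell_2,w$, lowers it by one at $g_0,g_1,g_2$, and replaces $t$ by another triangle. So $\sum_f k(f)^2$ changes by $2\Delta$, where
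\[
\Delta=k(\ell_1)+k(\ell_2)+k(w)+3-\big(k(g_0)+k(g_1)+k(g_2)\big).
\]

We count side corners of $g_0,g_1,g_2$. Four come from $e_1$ and $e_2$. Since $\ell_i$ is light, one of its two arcs ending at $e_i$ is free, and by $(*)$ this gives one more corner in $g_0$ or $g_i$. These two additional corners coincide only if $C$ meets exactly three crossings of the region of $t$.

Further corners lie on $C''$. If the arc of $g_i$ on $C''$ ending at $v$ is free, then $w$ has a second side corner by $(*)$. If this happens for both $i$, then $w$ is empty or has three side corners.

Thus $k(w)=1$ would give $\Delta\le 6-(4+1+2)<0$, contrary to the choice of $D$. Under the further hypotheses of (N4), a non-empty $w$ with $k(w)=2$ would give $\Delta\le7-(4+2+1)=0$. Flipping a triangle that points down lowers the sum of the indices of the crossings by one, so this is again impossible.
\end{proof}

From now on, $D$ is normal. No crossing joins two clasps, since otherwise (N2) would give $c=2$ and $b(D)=1$. The two crossings of a clasp are parallel edges of some $\Gamma_R$, which we call \emph{twins}. Each edge has at most one twin. By (N2), a pair of twins is a cycle in the dual of $\Gamma_R$, so it is an edge cut of $\Gamma_R$.

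Some hubs will have to be treated separately. Call a hub \emph{crowded} if all its neighbors are light and at most one of its edges goes to a face with $k=1$. Fix a maximal set $\mathcal H$ of pairwise non-adjacent crowded hubs. Let $\mathcal E$ be the set of empty circles, other than clasps, that contain an arc of a member of $\mathcal H$. We write $y_+=\max(y,0)$.

\begin{lem}\label{crowded}
We have $|\mathcal H|\le|\mathcal E|+\sum_g(k(g)-3)_+$, where $g$ runs over the non-empty faces and the empty faces bounded by circles in $\mathcal E$.
\end{lem}

\begin{proof}
Call an arc \emph{deep} if it is free and so are the two arcs next to it on the same side of its circle. We claim that each $f\in\mathcal H$ has a deep arc which is not on a clasp.

One arc of $f$ is not free. If an edge $e$ joins $f$ to a face with $k=1$, then at most one of the two arcs of that face ending at $e$ is not free. All other neighbors of $f$ have only free arcs. Hence at most two arcs of $f$ fail to be deep. If two consecutive arcs of $f$ are deep, then one of them is not on a clasp. Otherwise $d(f)=4$, the edge $e$ exists, and two opposite arcs are deep. One of these ends at $e$, and it is not on a clasp because $e$ has no twin. This proves the claim.

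Choose such an arc for each $f\in\mathcal H$. On a non-empty circle, a maximal run of $j-1$ free arcs contains $(j-3)_+$ deep arcs. By $(*)$, it lies across from an arc with $j$ side corners. So at most $(k(g)-3)_+$ chosen arcs lie across from a given non-empty face $g$.

If $g$ is an empty face bounded by a circle in $\mathcal E$, then this circle has $k(g)\ge3$ arcs, and no two consecutive ones are chosen. So it contains at most $\lfloor k(g)/2\rfloor\le1+(k(g)-3)$ chosen arcs.
\end{proof}

We now choose a forest in each $\Gamma_R$, and we single out some faces that will be used less often.

Call $R$ \emph{triangular} if all its faces are triangles, so that $\Gamma_R$ is a cycle, say of length $m$. Then $m\ge3$. Indeed, if $m=2$, then (N1) forces both side corners onto the same circle, and the other circle is a clasp, contrary to (N3). A triangular region is \emph{exceptional} if $m=3$ or if it contains triangles pointing both ways.

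Carry out the following steps in each region $R$ with crossings.

\begin{enumerate}
\item Let $\Gamma'_R$ be obtained from $\Gamma_R$ by deleting all edges between a member of $\mathcal H$ and a face with $k=0$.
\item The \emph{sinks} are the members of $\mathcal H$ and the faces with $k=0$ or $k\ge3$. If $R$ has none, choose a face $r$, the \emph{root}, as the only sink. Choose $r$ not to be a triangle if possible. If $R$ is exceptional and $m\ge4$, choose $r$ to point down.
\item At each face other than a sink, select the first edge of a shortest directed path to the set of sinks. The selected edges form a forest in $\Gamma'_R$. Extend it to a maximal forest $T_R$ of $\Gamma'_R$. The edges of $T_R$ and their twins are \emph{kept}. The other edges of $\Gamma'_R$ are \emph{lost}.
\item If there is a root $r$ and it has at least $3-k(r)$ lost outgoing edges, \emph{discard} $r$ and declare these edges kept.
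\item Discard all faces with $k\ge3$, and every face with $k=2$ that is the head of a lost edge. \emph{Demote} the members of $\mathcal H$, the root if it is a triangle, and every undiscarded face with $k=1$ that is the head of a lost edge.
\end{enumerate}

Empty faces also count as discarded. A face is \emph{heavy} if it is demoted or discarded or has $k\ge2$. A face with $k=1$ that is not heavy is \emph{regular}. Put
\[
n(f)=\begin{cases}
3&\text{if $k(f)=0$,}\\
2&\text{if $f$ is regular,}\\
1&\text{if $f$ is heavy and not discarded,}\\
0&\text{if $f$ is discarded.}
\end{cases}
\]

\begin{lem}\label{count}
\leavevmode
\begin{enumerate}
\item If $f$ is regular, or is undiscarded with $k(f)=2$, then at least $1+d(f)/2$ edges at $f$ are kept.
\item If there are $\xi$ exceptional regions, then $\sum_fn(f)+\xi\ge b(D)+6$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) No edge at $f$ is deleted, and all its incoming edges are kept. If $f$ is not the root, then its selected outgoing edge is kept as well. If $f$ is the root, then either no outgoing edge is lost, or $f$ is a hub and exactly one is lost. In both cases some outgoing edge is kept.

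(2) Let $\beta_R$ be the number of clasps bounding a region $R$ with crossings, and $\epsilon_R$ the number of circles of $\mathcal E$ bounding $R$. Let $\beta$ be the total number of clasps. We claim that step (3) loses at most $n_R-1-\beta_R-\epsilon_R$ edges.

The number of edges of $\Gamma'_R$ outside $T_R$ is one less than the number of components of $S^2\setminus\Gamma'_R$. Step (1) deletes all edges but at most one at each $f\in\mathcal H$. So it merges all complementary discs around $f$, and one of these belongs to the non-empty circle containing the side corner of $f$. Hence each empty circle that contains an arc of a member of $\mathcal H$ lowers the count $n_R-1$ by one. For every other clasp, the twins survive in $\Gamma'_R$ and form an edge cut. One of them lies in $T_R$, and the other is outside $T_R$ but kept. This proves the claim. By \eqref{circles}, at most $s-1-\beta-|\mathcal E|$ edges are lost in total.

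Now compare $n(f)$ with $(3-k(f))_+$ for non-empty faces. The shortfall at a discarded root is at most the number of edges restored in step (4). Every other shortfall equals one, and occurs at the head of a lost edge, at a member of $\mathcal H$, or at the root of a triangular region. So if there are $\tau$ triangular regions, the total shortfall is at most
\[
s-1-\beta-|\mathcal E|+|\mathcal H|+\tau .
\]
In a triangular region that is not exceptional, one boundary circle is empty and bounds a face with $k=m\ge4$. This circle is not in $\mathcal E$. Together with Lemma \ref{crowded}, this gives
\[
|\mathcal H|-|\mathcal E|+\tau-\xi\le\sum_f(k(f)-3)_+ .
\]
Finally, empty faces have $k\ge2$, so \eqref{euler} gives
\[
\sum_{f\text{ non-empty}}(3-k(f))_+=c+6-\beta+\sum_f(k(f)-3)_+ .
\]
Combining the three displays, we get $\sum_fn(f)+\xi\ge c+6-(s-1)=b(D)+6$.
\end{proof}

The next lemma is a variant of the theorem of Meir and Moon \cite{MM} that the domination number and the $2$-packing number of a tree agree.

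\begin{lem}\label{packing}
Let $S$ be a set of vertices of a finite forest. There are sets of vertices $P\subset S$ and $Z$, with $|Z|\le|P|$, such that the closed neighborhoods of the elements of $P$ are pairwise disjoint, and every element of $S$ belongs to $Z$ or has a neighbor in $Z$.
\end{lem}

\begin{proof}
Root each tree. As long as some element of $S$ is neither in $Z$ nor adjacent to $Z$, take such an element $x$ of greatest depth. Add $x$ to $P$. Add its parent to $Z$, or $x$ itself if it has no parent. A vertex within distance two of $x$ and no deeper than $x$ is equal or adjacent to the vertex just added to $Z$, so it is not chosen later.
\end{proof}

We can now construct the four sets.

\begin{prop}\label{four}
A normal diagram $D$ has admissible sets $U_1,U_2,U_3,U_4$ with $\sum_i|U_i|\ge b(D)+6$.
\end{prop}

\begin{proof}
For a face of index $0$ or $1$ modulo $4$, call $1,2$ its \emph{home} numbers and $3,4$ its \emph{away} numbers. For the other faces, exchange the two pairs. Neighbors have the same home numbers, while the home numbers of a face are the away numbers of its partners.

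\smallskip
\emph{Paired faces and their mates.} A regular face is \emph{paired} if its partner is regular, and \emph{unpaired} otherwise. Two kept edges with the same ends are twins, unless one end is a discarded root. So Lemma \ref{count}(1) and (N3) give the first of the following facts. The second then follows from (N4).
\begin{enumerate}
\item[(a)] A regular face has a kept edge to a heavy face, or has two distinct neighbors in $T_R$.
\item[(b)] Both edges of a paired triangle are kept, and one of them goes to a heavy face.
\item[(c)] A paired face without heavy neighbors is a hub with at least two edges to regular faces.
\end{enumerate}
For (c), the face is a hub by (b). It is neither in $\mathcal H$ nor adjacent to $\mathcal H$, so it is not crowded.

For a paired triangle, fix an edge to a heavy face, and call the face at the other edge its \emph{mate}. For a paired hub that has twin edges, fix one pair of twins, and call the face at their other end its mate. These twins are kept. Other faces have no mate.

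Let $S$ be the set of unpaired regular faces that are not the mate of any face and have no kept edge to a heavy face. Apply Lemma \ref{packing} to $S$ in the subforest of $\bigcup_RT_R$ induced on the regular faces. We obtain sets $P\subset S$ and $Z$. No two faces of $P$ are adjacent in $T_R$, and a regular face has at most one $T_R$-neighbor in $P$.

\smallskip
\emph{Home sets.} Give each non-empty face $f\notin P$ a home number $h(f)$ so that
\begin{itemize}
\item the ends of an edge of $T_R$ not meeting $P$ get different numbers;
\item both numbers occur among the $T_R$-neighbors of each face in $P$.
\end{itemize}
By (a), this can be done by working down each tree. If $f\in\mathcal H$ is isolated in $T_R$, we choose $h(f)$ last, different from the number of some neighbor with $k=0$.

Put each face of $P$ into both of its home sets, and every other undiscarded face $f$ into $U_{h(f)}$. Then a kept edge not meeting $P$ never has both ends in one home set. We count the leaving edges at a face $f$ in a home set.
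\begin{enumerate}
\item[(H1)] If $k(f)=2$, then at least two edges leave. This follows from Lemma \ref{count}(1), since no kept edge joins a heavy face to $P$.
\item[(H2)] If $k(f)=1$, then at least one edge leaves. For $f\in P$ this is the second condition on $h$. For other regular $f$ it follows from (a), as at most one $T_R$-neighbor is in $P$. A demoted face either meets an edge of $T_R$, whose other end is not in $P$, or is an isolated member of $\mathcal H$.
\item[(H3)] If $f$ is paired, then at least two edges leave. If $f$ has a mate, the mate is not in $P$, so both edges of the triangle, or both twins, leave. Otherwise $f$ is a hub without twin edges. It has at least three kept edges, and at most one of them goes to $P$.
\end{enumerate}

\smallskip
\emph{Away sets.} Put each face with $k=0$ into both of its away sets. We will give each regular face $f$ an away number $a(f)$, and put $f$ into $U_{a(f)}$ unless $f\in Z$. Heavy faces go into no away set.

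The partner $f'$ of a regular face $f$ is heavy or paired, so it lies in at most one of its home sets. Call an away number $i$ of $f$ \emph{clear} if $f'\notin U_i$. Thus $f$ has a clear number, and it has exactly one if it is paired. We choose $a$ by the first of the following rules that applies.
\begin{enumerate}
\item[(i)] If $f$ is unpaired, let $a(f)$ be clear.
\item[(ii)] If the mate $x$ of $f$ is regular and unpaired, let $a(f)\neq a(x)$.
\item[(iii)] If $f$ has a heavy neighbor, let $a(f)$ be clear.
\item[(iv)] On the remaining faces, choose $a$ to maximize the number of edges joining regular faces with different values of $a$. Subject to this, maximize the number of faces for which $a$ is clear.
\end{enumerate}

We claim that, for a regular face $f\notin Z$, at least one edge at $f$ leaves $U_{a(f)}$, and at least two do if $a(f)$ is not clear.

In case (i), there are three possibilities. The face $f$ has a heavy neighbor, or it is the mate of a face with the other away number, or it lies in $S$ and so has a neighbor in $Z$. In case (ii), two edges leave, by the definition of a mate. Case (iii) is immediate.

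In case (iv), $f$ has at least two edges to regular faces, by (c). At least half of these go to faces with the other away number, or else changing $a(f)$ would improve our choice. If $a(f)$ is not clear, then the second maximization forces strictly more than half to do so, and hence at least two. This proves the claim.

\smallskip
\emph{Admissibility.} Suppose that two partners lie in the same $U_i$. Then $i$ is an away number for one of them, say $f$. As $k(f)>0$, the face $f$ is regular, and $i=a(f)$ is not clear. So $f$ and its partner are paired. Each has two leaving edges, by the claim and by (H3). Every other face $f\in U_i$ has $k_{U_i}(f)=0$ and at least $k(f)$ leaving edges. Hence the four sets are admissible, and
\[
\sum_i|U_i|=\sum_fn(f)+|P|-|Z|\ge\sum_fn(f).
\]

\smallskip
\emph{Exceptional regions.} By Lemma \ref{count}(2), it remains to gain one element in each exceptional region. Let $r$ be its root, with edges $y\to r\to x$. The only lost edge is $r\to x$. So $r$ and $x$ are demoted, and the other faces are regular. By (N4), all partners of faces in the region have $k\ge2$. We add $r$ to one of its away sets as follows.

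If $m=3$, choose an away set that does not contain the partner of $r$. Both $r$ and $y$ have an edge to $x$, which leaves this set.

If $m\ge4$, then $r$ points down, so its partner is discarded by (N4). Choose the away number different from $a(y)$. Then neither neighbor of $r$ is in the corresponding set.

In both cases the sets remain admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremA}]
Suppose that there is a counterexample. By Lemma \ref{normal}, there is a normal one, say $D$. By Proposition \ref{four}, it has an admissible set with at least $(b(D)+6)/4$ elements. Since $b(D)\ge2$, we also have $b(D)\ge(b(D)+6)/4$. Either alternative of Lemma \ref{admissible} now gives a contradiction. Therefore
\begin{equation}\label{diagram}
-\sigma(D)\ge\frac{b(D)+6}{4}
\end{equation}
for every connected positive diagram $D$ with $b(D)\ge2$. A positive diagram $D$ of the non-split link $L$ is connected and satisfies $b(D)\ge b_1(L)$, so the theorem follows.
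\end{proof}

\begin{proof}[Proof of Corollary \ref{theoremB}]
Part (1) follows from Theorem \ref{theoremA}, the equality $b_1(K)=2g(K)$, and the bound $|\sigma(K)|\le2g_4^{\mathrm{top}}(K)$; see \cite{Pow}.

For part (2), change the $n$ negative crossings to get a connected positive diagram $D$. The Seifert circles are unchanged, so $b(D)\ge b_1(L)\ge 2$. Moreover $\sigma(L)\le\sigma(D)+2n$. Now apply \eqref{diagram}.
\end{proof}

\begin{rem}
We do not claim that the slope $1/4$ is optimal. Large torus links show that it cannot be raised above $1/2$. The argument above uses a face with $k=2$ only once in four sets, so it does not give a slope larger than $1/4$.
\end{rem}

\end{document}
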